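\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}

\title{Contraction of Gauss Collocation and\\ Sampling from Incoherent Logconcave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Song and Vempala showed that Hamiltonian Monte Carlo (HMC) samples from a class of smooth, strongly logconcave densities, including incoherent logistic regression, with a number of gradient evaluations polylogarithmic in the dimension and the accuracy. We give a short, self-contained proof of their theorem, with a slightly better bound.

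The proof rests on two observations. (1) On Gauss nodes, a step of the collocation method is a gradient step with positive weights, so it contracts for the same reason that gradient descent does. (2) The discretization error then has to be bounded only along a stationary chain, where it is controlled by independent Gaussian vectors. No contraction bound for the exact flow, martingale estimate or method of majorants is needed.
\end{abstract}

\section{Introduction}

Many posterior distributions have a density $\pi\propto e^{-f}$ on $\R^d$ with
\begin{equation}\label{eq:f}
f(x)=\sum_{i=1}^n\phi_i(a_i^\top x)+\frac{m_2}{2}\|x\|^2,\qquad \nabla^2f\succeq m_2I .
\end{equation}
The Hessian bound holds whenever the $\phi_i$ are convex, as in logistic regression. Let $A$ be the matrix with rows $a_i^\top$, and measure its incoherence by $\tau=\|AA^\top\|_{\infty\to\infty}$. We assume that the $\phi_i$ are smooth and satisfy the Cauchy estimate
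\begin{equation}\label{eq:cauchy}
|\phi_i^{(p+1)}(s)|\le M\,p!\,r^{-p}\qquad\text{for all } s\in\R \text{ and } p\ge1 .
\end{equation}
An \emph{evaluation} is one computation of the vector $\phi'(s)=(\phi_i'(s_i))_{i\le n}$, or one multiplication by $A$ or $A^\top$. \emph{Time} counts the remaining arithmetic operations. Throughout, $\|\cdot\|$ is the Euclidean norm, $W_2$ is the Wasserstein distance, $\lesssim$ hides an absolute constant, and $0<\epsilon\le1$.

\paragraph{Hamiltonian Monte Carlo.}
A step of exact HMC from $y$ draws $v\sim\mathcal N(0,I)$ and follows the trajectory
\begin{equation}\label{eq:ode}
z''=-\nabla f(z),\qquad z(0)=y,\quad z'(0)=v
\end{equation}
for a fixed time. The flow preserves volume and the energy $f(z)+\frac12\|z'\|^2$, and hence the measure $\pi\otimes\mathcal N(0,I)$. The exact process mixes at a dimension-free rate \cite{MS17}, but low-order integrators bring back a power of $d$, such as the $d^{1/4}$ of \cite{MV18}. Lee, Song and Vempala removed this power by solving \eqref{eq:ode} with the collocation method.

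\begin{theorem}[{\cite[Theorems 1.2 and 5.7]{LSV18}}]\label{thm:lsv}
Assume \eqref{eq:f}, \eqref{eq:cauchy} and $\nabla^2f\preceq\kappa m_2I$. From any $x^{(0)}$, one can generate $X$ with $W_2(X,\pi)\le\epsilon/\sqrt{m_2}$ in $N_0$ iterations, where
\[
N_0\lesssim k_0\log\Big(\frac{k_0}{\epsilon}\Big(\frac{\|\nabla f(x^{(0)})\|^2}{m_2}+d\Big)\Big),\qquad
k_0=\kappa^{1.5}+\frac{M\tau}{m_2r}\log(dN_0)+\frac{\tau}{m_2r^2}\log^2(dN_0).
\]
An iteration costs $O(\log^2\frac1\delta)$ evaluations and $O(d\log^3\frac1\delta)$ time, where $\delta=\frac{\epsilon}{rk_0}\sqrt{\frac{\lambda_{\min}(A^\top A)}{nm_2}}$.
\end{theorem}

The error is stated here in the scale-invariant form used in their Theorem 1.2 and in the proof of their Theorem 5.7. We have also made explicit the lower bound on $\nabla^2f$ that their proof uses.

That proof has four parts, listed in Table~\ref{tab}. Chen and Vempala \cite{CV19} shortened the first part and improved its rate from $\kappa^{1.5}$ to $\kappa$. Inserting their lemma into \cite{LSV18} gives the simplest earlier proof that we know, and it leaves the other three parts as they were. Recent samplers need no higher derivatives, but they do not imply Theorem~\ref{thm:lsv}. The bounds in \cite{CCLZ26} are polynomial in $d$, and those in \cite{O26} are subpolynomial query bounds, for constant accuracy and unrestricted computation. So we ask:

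\emph{How much of this machinery does a polylogarithmic sampler need?}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|p{5.8cm}|p{5.8cm}|}\hline
{\bf task} & {\bf \cite{LSV18}, with \cite{CV19}} & {\bf this paper}\\\hline
contraction & differential inequalities for the exact flow & expanding one square (Lemma~\ref{lem:contract})\\\hline
ODE solver & reduction to first order, and a Chebyshev basis estimate from \cite{LV17} & Cauchy--Schwarz (Lemma~\ref{lem:quad})\\\hline
low degree & Cauchy--Kowalevski majorants, and a scalar comparison ODE & one fixed point in a complex strip (Lemma~\ref{lem:degree})\\\hline
$\ell_\infty$ bound & a martingale bound for the iterates & independent Gaussians (Lemma~\ref{lem:tail})\\\hline
\end{tabular}
\caption{The parts of the two proofs.}\label{tab}
\end{table}

\subsection{Results}

We prove Theorem~\ref{thm:lsv} without the $\kappa^{1.5}$ term and with no dependence on $n$ or $\lambda_{\min}(A^\top A)$. Below, $\widetilde O$ hides logarithmic factors.

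\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Assume \eqref{eq:f} and \eqref{eq:cauchy} with $M,r=\Theta(1)$. Then $\widetilde O(1+\tau/m_2)$ iterations, each with $\widetilde O(1)$ evaluations and $\widetilde O(d)$ time, produce $X$ with $W_2(X,\pi)\le\epsilon/\sqrt{m_2}$.
\end{theorem}

For the logistic loss $\phi(s)=\log(1+e^{-s})$, the derivative $-1/(1+e^s)$ has modulus at most $1$ when $|\im s|\le1$, because $e^s$ has positive real part there. Cauchy's inequality gives \eqref{eq:cauchy} with $M=r=1$.

\begin{corollary}[Logistic regression]
Theorem~\ref{thm:informal} applies when every $\phi_i$ is the logistic loss.
\end{corollary}

\begin{remark}
The proof in \cite{LSV18} works on an event of probability $1-\eta$, and its logarithms depend on $\eta$. Our error bound is unconditional, and our cost bound holds on every run.
\end{remark}

\subsection{Techniques}

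We keep the algorithmic plan of \cite{LSV18,LV17}, which is HMC with Picard iteration on piecewise polynomials, but we interpolate at Gauss--Legendre nodes. The endpoint of a step is then $x+v-\frac12\sum_ib_i\nabla f(c(t_i))$, where $c$ is the collocation curve and the $b_i$ are probability weights. The same weights control the distance of $c$ from the line $x+tv$. These two facts make the numerical step a contraction. We can therefore compare it directly with exact HMC started from $\pi$, and only the stationary trajectories have to be close to polynomials. Such a trajectory is analytic in a strip whose width is controlled by its initial and final velocities, and both of these are Gaussian.

The individual ideas have precedents. The inequality $\|Hu\|^2\le\|H\|\,u^\top Hu$ for $H\succeq0$ drives the exact contraction bounds of \cite{LSV18,CV19}. Its use with positive Runge--Kutta weights goes back to Dahlquist and Jeltsch \cite{DJ79}; see \cite{SZ19} for gradient flows. Combining a contractive numerical chain with a local error at stationarity is a known way to bound bias \cite{DE21,BM22}, and \cite{CCLZ26} gives a local error analysis of Picard HMC on Chebyshev--Lobatto nodes. The mean-square bound for interpolation at Gauss nodes is that of Erd\H{o}s and Tur\'an \cite{ET37}. Picard iteration in complex time is classical \cite{H76}. Our contribution is the contraction bound for collocation, uniform in the degree and the mesh, and the short proof that it allows.

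\paragraph{Outline of paper.}
Section~\ref{sec:ode} defines the solver, and Section~\ref{sec:contract} shows that it contracts. Section~\ref{sec:sample} proves the sampling theorem. Apart from basic analysis, the only result we quote is the existence of Gauss quadrature.

\section{ODE Solver on Gauss Nodes}\label{sec:ode}

In this section and the next, $f$ is any $C^2$ function with
\begin{equation}\label{eq:hess}
\tfrac1kI\preceq\nabla^2f\preceq\tfrac18I ,
\end{equation}
and trajectories run for unit time. Section~\ref{sec:scale} arranges this by scaling. For a curve $g:[0,1]\to\R^d$, write $\|g\|_{\sup}=\sup_t\|g(t)\|$.

\subsection{Quadrature}

Fix integers $D,J\ge1$ and cut $[0,1]$ into $J$ equal pieces. Let $\V_J$ be the space of curves that are polynomials of degree less than $D$ on each piece. The Gauss--Legendre rule on an interval has $D$ distinct interior nodes and positive weights, and it is exact for polynomials of degree at most $2D-1$ \cite[Section 3.4]{Sz75}. Using it on every piece gives nodes $t_i$ and weights $\omega_i$ for $i\le JD$. Put $b_i=2(1-t_i)\omega_i$. Then $b_i>0$ and $\sum_ib_i=\int_0^12(1-s)\d s=1$.

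For a curve $g$, let $\widehat g\in\V_J$ agree with $g$ at the nodes, and define
\[
Kg(t)=\int_0^t(t-s)\,\widehat g(s)\d s .
\]

\begin{lemma}[Positive weights]\label{lem:quad}
For every curve $g$,
\[
Kg(1)=\frac12\sum_ib_i\,g(t_i)\qquad\text{and}\qquad
\|Kg\|_{\sup}\le\frac12\Big(\sum_ib_i\|g(t_i)\|^2\Big)^{1/2}\le\frac12\|g\|_{\sup}.
\]
\end{lemma}

\begin{proof}
On each piece, $(1-s)\widehat g(s)$ and $(1-s)\|\widehat g(s)\|^2$ have degree at most $2D-1$, so the rule integrates both exactly. The first of these gives the identity. For the inequality,
\[
2\|Kg(t)\|\le\int_0^12(1-s)\|\widehat g(s)\|\d s\le\Big(\int_0^12(1-s)\|\widehat g(s)\|^2\d s\Big)^{1/2}=\Big(\sum_ib_i\|g(t_i)\|^2\Big)^{1/2},
\]
where the second step is Cauchy--Schwarz.
\end{proof}

\subsection{Collocation method}\label{sec:colloc}

Fix a velocity $v$. For $x\in\R^d$, define an operator on continuous curves by
\[
(T_xc)(t)=x+tv-K(\nabla f\circ c)(t).
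\]
By Lemma~\ref{lem:quad} and \eqref{eq:hess}, $T_x$ is $\frac1{16}$-Lipschitz in $\|\cdot\|_{\sup}$. So it has a unique fixed point $c_x$, and every continuous curve $c$ satisfies
\begin{equation}\label{eq:banach}
\|T_x^{\,j}c-c_x\|_{\sup}\le2\cdot16^{-j}\,\|T_xc-c\|_{\sup}\qquad\text{for all } j\ge0 .
\end{equation}
The procedure $\textsc{Step}(x,v,J)$ applies $T_x$ to the constant curve $x$ a total of $D$ times and returns the value at $t=1$. The first application moves this curve by $tv-\frac{t^2}{2}\nabla f(x)$, so \eqref{eq:banach} gives
\begin{equation}\label{eq:picard}
\|\textsc{Step}(x,v,J)-c_x(1)\|\le2^{-D}\big(\|v\|+\|\nabla f(x)\|\big).
\end{equation}

One application of $T_x$ needs the gradient at the $JD$ nodes. To integrate, pass through the pieces from left to right, keeping the value and derivative of $Kg$ at the current left endpoint. These two vectors and the $D$ values of $g$ on the piece determine, linearly, the values of $Kg$ at its nodes and the next value and derivative. The coefficients are rescalings of a table that depends only on $D$, which we regard as precomputed, as in \cite{LSV18}. Hence \textsc{Step} uses $JD^2$ gradients, in $D$ parallel rounds, and $O(JdD^3)$ time. We count it as $J$ \emph{iterations}.

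\section{Contraction Bound for the Collocation Method}\label{sec:contract}

\begin{lemma}[Contraction]\label{lem:contract}
For all $D$, $J$, $v$ and all $x,y\in\R^d$, we have $\|c_x(1)-c_y(1)\|\le(1-\frac1{8k})\|x-y\|$.
\end{lemma}

\begin{proof}
Let $u=c_x-c_y$ and $g=\nabla f\circ c_x-\nabla f\circ c_y$, so that $u=u_0-Kg$ with $u_0=x-y$. For $i\ge1$ write $u_i=u(t_i)$ and $g_i=g(t_i)$, and let $G^2=\sum_ib_i\|g_i\|^2$. Lemma~\ref{lem:quad} gives $\|u_i-u_0\|\le G/2$ and
\[
\|u(1)\|^2=\Big\|u_0-\frac12\sum_ib_ig_i\Big\|^2
\le\|u_0\|^2-\sum_ib_i\,u_0^\top g_i+\frac{G^2}4
\le\|u_0\|^2-\sum_ib_i\,u_i^\top g_i+\frac{3G^2}4 ,
\]
where the last step uses $\sum_ib_i\|g_i\|\le G$.

Now $g_i=H_iu_i$, where $H_i$ is an average of Hessians. By \eqref{eq:hess}, $u_i^\top g_i$ is at least $\|u_i\|^2/k$ and at least $8\|g_i\|^2$. Averaging these bounds and using $\|u_i\|^2\ge\frac12\|u_0\|^2-\frac14G^2$, we get
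\[
\sum_ib_i\,u_i^\top g_i\ge\frac{\|u_0\|^2}{4k}-\frac{G^2}{8k}+4G^2\ge\frac{\|u_0\|^2}{4k}+\frac{3G^2}{4}.
\]
Therefore $\|u(1)\|^2\le(1-\frac1{4k})\|u_0\|^2$.
\end{proof}

\section{Sampling from Incoherent Densities}\label{sec:sample}

We return to \eqref{eq:f} and \eqref{eq:cauchy}. With a sufficiently large absolute constant $C$, set
\begin{gather*}
\Gamma=1+\frac{M\tau}{m_2r}+\frac{\tau}{m_2r^2},\qquad
D=\Big\lceil C\log\frac{2d\Gamma}{\epsilon}\Big\rceil,\qquad
P=(d\Gamma D)^5,\qquad \ell=\lceil\log_2P\rceil,\\
k=\Big\lceil8+32\frac{M\tau}{m_2r}+\ell\frac{\tau}{m_2r^2}\Big\rceil,\qquad N=16kD .
\end{gather*}
Here $N$ will be the number of HMC steps, and $P$ will bound all polynomial losses. For large $C$,
\begin{equation}\label{eq:params}
D\ge60,\qquad 2\log(4d)\le\ell\le D,\qquad \Gamma\le k\le\Gamma D,\qquad 16k\le P\le2^D .
\end{equation}

\subsection{Scaling and the Lipschitz constant}\label{sec:scale}

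Replace $f(x)$ by $f(hx)$ with $h=(km_2)^{-1/2}$. This is again of the form \eqref{eq:f}, with rows $ha_i/r$ and functions $\phi_i(rs)$. Its parameters $(m_2,r,M,\tau)$ are $(1/k,\,1,\,Mr,\,h^2\tau/r^2)$. By the choice of $k$, we may therefore assume
\begin{equation}\label{eq:normal}
m_2=1/k,\qquad r=1,\qquad m_2+4M\tau\le1/8,\qquad \tau\le1/\ell .
\end{equation}
It suffices to reach $W_2$ error $\epsilon$ in the new coordinates, since this is $h\epsilon\le\epsilon/\sqrt{m_2}$ in the old ones.

The spectral radius of $AA^\top$ is at most its norm $\tau$, so $\|A\|_{2\to2}^2\le\tau\le1$. Put $\beta=\sqrt{\ell d}$ and define a norm on $\C^d$ by
\[
\|u\|_A=\max\big(\|Au\|_\infty,\ \|u\|/\beta\big),\qquad\text{so that}\qquad\|u\|_A\le\|u\|\le\beta\|u\|_A .
\]

\begin{lemma}[Lipschitz bound]\label{lem:lip}
The gradient $\nabla f$ extends holomorphically to a neighborhood of the convex set $U=\{x\in\C^d:\|\im Ax\|_\infty\le\frac12\}$. On $U$ it is $\frac18$-Lipschitz for both $\|\cdot\|$ and $\|\cdot\|_A$. In particular, \eqref{eq:hess} holds.
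\end{lemma}

\begin{proof}
By \eqref{eq:cauchy}, the Taylor series of $\phi_i'$ at any real point represents it within distance $1$. These series agree on overlaps and extend $\phi_i'$ to the strip $|\im s|<1$. For $|\im s|\le\frac12$, expanding at the real part of $s$ gives $|\phi_i''(s)|\le\sum_{p\ge1}pM2^{1-p}=4M$. So on $U$ the Jacobian of $\nabla f(x)=A^\top\phi'(Ax)+m_2x$ is $A^\top\Lambda A+m_2I$, where $\Lambda$ is diagonal with entries of modulus at most $4M$. Finally, $\|A^\top\Lambda Au\|\le4M\tau\|u\|$ and $\|AA^\top\Lambda Au\|_\infty\le4M\tau\|Au\|_\infty$, and we apply \eqref{eq:normal}.
\end{proof}

\subsection{Low-degree approximation of a trajectory}

The number of pieces that a trajectory needs is governed by
\[
w(y,v)=\|v\|_A+\|\nabla f(y)\|_A .
\]

\begin{lemma}[Low-degree approximation]\label{lem:degree}
Let $z$ solve \eqref{eq:ode}, and let $w=w(y,v)$.
\begin{enumerate}
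\item[(a)] On $[0,1]$, we have $\|z-y\|_A\le4w$ and $\|z''+\nabla f(y)\|_A\le w/2$.
\item[(b)] $w\le4\|v\|_A+2\|z'(1)\|_A$.
\item[(c)] If $J\ge8w$, then some $q\in\V_J$ has $\|z''-q\|_A\le2^{1-D}w$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any positive integer $J\ge8w$, and let $\Omega=\{t\in\C:|t|<2,\ |\im t|<1/J\}$. Let $\mathcal Z$ be the set of holomorphic maps $\zeta:\Omega\to\C^d$ that are real on $(-2,2)$ and satisfy $\zeta(0)=y$ and $\|\zeta'\|_A\le4w$. This set is nonempty and complete in the supremum norm. For $\zeta\in\mathcal Z$, integrating vertically from the real axis gives $\|\im A\zeta(t)\|_\infty\le4w/J\le\frac12$. So $\zeta$ takes values in $U$, and Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:force}
\|\zeta(t)-y\|_A\le4w|t|,\qquad\|\nabla f(\zeta(t))-\nabla f(y)\|_A\le w|t|/2\le w .
\end{equation}
Consider the map sending $\zeta$ to $y+tv-\int_0^t(t-s)\nabla f(\zeta(s))\d s$. The image has derivative of norm at most $\|v\|_A+2(\|\nabla f(y)\|_A+w)\le4w$, so the map preserves $\mathcal Z$. Its Lipschitz constant is at most $\frac18\cdot\frac{2^2}{2}<1$. Its fixed point solves \eqref{eq:ode}, and by uniqueness it extends $z$. Thus $z$ satisfies \eqref{eq:force} on $\Omega$, which proves (a).

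Integrating the second bound in (a) gives $\|z'(1)-v+\nabla f(y)\|_A\le w/2$. Hence $w\le2\|v\|_A+\|z'(1)\|_A+w/2$, which is (b).

For (c), the open disc of radius $1/J$ around the midpoint of a piece lies in $\Omega$, and the piece lies within half of that radius. By \eqref{eq:force} and Cauchy's inequality, the term of order $p\geq1$ in the Taylor series of $z''$ at the midpoint has norm at most $2^{-p}w$ on the piece. Let $q$ be the sum of the terms of order less than $D$.
\end{proof}

We can now compare a numerical step from one point with an exact step from another.

\begin{lemma}[One step]\label{lem:step}
Let $z$ solve \eqref{eq:ode}, and let $w=w(y,v)$. Put $\theta=2^{-D}$ if $J\ge8w$, and $\theta=1$ otherwise. Then for every $x\in\R^d$,
\[
\|\textsc{Step}(x,v,J)-z(1)\|\le\Big(1-\frac1{16k}\Big)\|x-y\|+5\beta w\theta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, some $q\in\V_J$ has $\|z''-q\|_{\sup}\le2\beta w\theta$; when $\theta=1$, take the constant $-\nabla f(y)$. Since $\widehat q=q$,
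\[
z(t)-T_yz(t)=\int_0^t(t-s)(z''-q)(s)\d s-K(z''-q)(t).
\]
Each term on the right has norm at most $\beta w\theta$. So \eqref{eq:banach} with $j=0$ gives $\|c_y(1)-z(1)\|\le4\beta w\theta$. Next, \eqref{eq:picard} and \eqref{eq:hess} give $\|\textsc{Step}(x,v,J)-c_x(1)\|\le2^{-D}(\beta w+\|x-y\|)$. Add these two bounds to that of Lemma~\ref{lem:contract}, and use $2^{-D}\le\frac1{16k}$.
\end{proof}

\subsection{Bounds along the stationary chain}

Let $y_0\sim\pi$ and $v_0,v_1,\ldots\sim\mathcal N(0,I)$ be independent. Let $(y_{j+1},\bar v_j)$ be the position and velocity at time $1$ of the exact trajectory from $(y_j,v_j)$. Put $w_j=w(y_j,v_j)$ and $S=\sum_{j<N}w_j$.

\begin{lemma}[Tail bound]\label{lem:tail}
We have $y_N\sim\pi$ and $\E S^4\lesssim N^4$. The event
\[
\cE=\Big\{\max_{j<N}w_j\le12D/\ell\ \text{ and }\ S\le12N\Big\}
\]
fails with probability at most $(N+1)e^{-D}$.
\end{lemma}

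\begin{proof}
The flow preserves $\pi\otimes\mathcal N(0,I)$, and $v_j$ is independent of the past. So by induction $(y_j,\bar v_0,\ldots,\bar v_{j-1})$ has law $\pi\otimes\mathcal N(0,I)^{\otimes j}$. In particular, the $\bar v_j$ are also independent standard Gaussians.

Let $\xi\sim\mathcal N(0,I)$. Then $\|\xi\|_A\le\max_a|a^\top\xi|$, where $a$ runs over the rows of $A$ and the $d$ coordinate vectors divided by $\sqrt\ell$. Since $\|A\|_{2\to2}^2\le1/\ell$, these vectors satisfy $\ell\|a\|^2\le1$ and $\sum_a\ell\|a\|^2\le2d$. Therefore
\[
\E e^{\ell\|\xi\|_A}\le2+2\sum_a\big(\E\cosh(\ell a^\top\xi)-1\big)=2+2\sum_a\big(e^{\ell^2\|a\|^2/2}-1\big)\le4de^{\ell/2}\le e^\ell ,
\]
where the third step uses $e^{\alpha\ell/2}-1\le\alpha(e^{\ell/2}-1)$ for $0\le\alpha\le1$, and the last uses \eqref{eq:params}. By Jensen's inequality, also $\E e^{\|\xi\|_A}\le e$.

Lemma~\ref{lem:degree}(b) says that $w_j/6\le\frac23\|v_j\|_A+\frac13\|\bar v_j\|_A$. By convexity of the exponential, and independence within each of the two sequences,
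\[
\E e^{\ell w_j/6}\le e^\ell\qquad\text{and}\qquad\E e^{S/6}\le e^N .
\]
By Markov's inequality, $\cE$ fails with probability at most $Ne^{\ell-2D}+e^{-N}\le(N+1)e^{-D}$. Finally, Jensen's inequality gives $\E e^{S/(6N)}\le e$, which bounds the fourth moment.
\end{proof}

\subsection{Main result}

\begin{algorithm}[h]
\caption{HMC with Gauss collocation, in the coordinates \eqref{eq:normal}}\label{alg}
\begin{algorithmic}[1]
\State From $x^{(0)}$, repeat $x\gets x-\nabla f(x)$ until $\|\nabla f(x)\|\le1$. Call the result $x_0$.
\For{$j=0,1,\ldots,N-1$}
\State Draw $v_j\sim\mathcal N(0,I)$.
\State Set $J_j=\lceil96D/\ell\rceil$ if $j<16k\ell$, and $J_j=\lceil8w(x_j,v_j)\rceil+8$ otherwise.\label{line:mesh}
\State If $J_0+\cdots+J_j>210N$, stop and \Return $x_0$.\label{line:stop}
\State $x_{j+1}\gets\textsc{Step}(x_j,v_j,J_j)$.
\EndFor
\State \Return $x_N$.
\end{algorithmic}
\end{algorithm}

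\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Assume \eqref{eq:f} and \eqref{eq:cauchy}, with the parameters in their original scale. From any $x^{(0)}$, Algorithm~\ref{alg} outputs $X$ with $W_2(X,\pi)\le\epsilon/\sqrt{m_2}$. On every run, the number of iterations is
\[
O\Big(k\log\Big(\frac k\epsilon\Big(\frac{\|\nabla f(x^{(0)})\|^2}{m_2}+d\Big)\Big)\Big),\qquad\text{where}\quad
k\lesssim1+\frac{M\tau}{m_2r}+\frac{\tau}{m_2r^2}\log(dN).
\]
An iteration costs $O(D^2)$ evaluations and $O(dD^3)$ time, where $D\lesssim\log(2d\Gamma/\epsilon)$.
\end{theorem}

\begin{proof}
We bound the cost, then the error on every outcome, then the error on $\cE$.

\medskip\noindent\textbf{Cost:}
A gradient step multiplies $\nabla f$ by $I-H$, where $H$ is an average of Hessians. By \eqref{eq:hess}, it shrinks $\|\nabla f\|$ by a factor of at most $1-1/k$. In the original scale, the first line thus takes at most $1+k\log(1+\|\nabla f(x^{(0)})\|^2/m_2)$ steps, each counted as an iteration. By line~\ref{line:stop}, the loop takes at most $210N\lesssim k\log(dk/\epsilon)$ iterations. A gradient, or a value of $w$, needs $O(1)$ evaluations and $O(d)$ time; the largest entry of $Au$ is found while that product is formed. So Section~\ref{sec:colloc} gives the cost per iteration. The bound on $k$ holds because $N\ge\Gamma D$, so that $\ell\lesssim\log(dN)$.

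\medskip\noindent\textbf{Error on every outcome:}
Run the stationary chain with the velocities $v_j$ of the algorithm. For the analysis, define $x_j$ and $J_j$ for all $j$ by ignoring line~\ref{line:stop}. Let $\Delta_j=\|x_j-y_j\|$ and $R=\Delta_0+5\beta S$. Lemma~\ref{lem:step} gives $\|x_N-y_N\|\le R$, and Lemma~\ref{lem:degree}(a) gives $\|x_0-y_N\|\le\Delta_0+4\beta S\le R$. So $\|X-y_N\|\le R$ always.

By strong convexity, $\Delta_0\le k\|\nabla f(x_0)-\nabla f(y_0)\|\le k(1+\beta w_0)$, and so $R\le2k\beta(1+S)$. By \eqref{eq:params}, $26k\beta N\le416\,\Gamma^2D^{3.5}\sqrt d\le P$. Hence Lemma~\ref{lem:tail} gives
\[
R\le P\ \text{ on }\cE,\qquad\E R^4\lesssim P^4,\qquad\Pr[\cE^c]\le Pe^{-D}.
\]

\noindent\textbf{Error on $\cE$:}
We show by induction that $J_j\ge8w_j$ for all $j<N$. Suppose that $j\le N$ and that this holds at all earlier steps. Lemma~\ref{lem:step} then gives
\begin{equation}\label{eq:decay}
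\Delta_j\le\Big(1-\frac1{16k}\Big)^j\Delta_0+2^{-D}\cdot5\beta S\le2^{-j/(16k)}P,
\end{equation}
where we used $j/(16k)\le D$ and $R\le P$. Now let $j<N$. If $j<16k\ell$, then $J_j\ge96D/\ell\ge8w_j$. Otherwise \eqref{eq:decay} gives $\Delta_j\le2^{-\ell}P\le1$. By Lemma~\ref{lem:lip}, $|w(x_j,v_j)-w_j|\le1$, and so $8w_j\le J_j\le8w_j+17$. This completes the induction, and it also shows that
\[
\sum_{j<N}J_j\le16k\ell\cdot\frac{97D}{\ell}+8S+17N\le210N .
\]
So on $\cE$ the algorithm does not stop early, and \eqref{eq:decay} gives $\|X-y_N\|\le2^{-D}P$.

\medskip\noindent\textbf{Conclusion:}
Since $y_N\sim\pi$, splitting on $\cE$ and applying Cauchy--Schwarz gives
\[
W_2(X,\pi)\le2^{-D}P+(\E R^4)^{1/4}\Pr[\cE^c]^{1/4}\lesssim P^2e^{-D/4}=(d\Gamma)^{10}e^{-D/8}\cdot D^{10}e^{-D/8}.
\]
The first factor is at most $\epsilon$ once $C\ge80$. The second tends to $0$ as $C$ grows, uniformly in the input, because $D\ge C\log2$. So the error is at most $\epsilon$ in the coordinates \eqref{eq:normal}, as required.
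\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
Let $N_0\ge N$ be the iteration bound of Theorem~\ref{thm:main}. Then $\Gamma\le k\lesssim k_0$, so the number of iterations is as claimed. If $n<d$, then $\delta=0$ and the bound on the cost per iteration is vacuous. Otherwise, $\lambda_{\min}(A^\top A)\le\tau\le m_2r^2\Gamma$ gives $1/\delta\gtrsim\sqrt{d\Gamma}/\epsilon$. Hence $D\lesssim\max(1,\log\frac1\delta)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} bounds the error for any integer $\ell$ between $\log_2P$ and $D$. With $\ell=D$, every step uses $96$ pieces and line~\ref{line:stop} never stops the run. This non-adaptive algorithm already gives Theorem~\ref{thm:informal}. The adaptive mesh in line~\ref{line:mesh} serves only to keep a factor $\log(1/\epsilon)$ out of $k$.
\end{remark}

\end{document}
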